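\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Balian-Low theorem for quasicrystals and its converse}
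\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\R^{2d}$ be a cut-and-project set of density one. It is known that no well-localized window generates a Gabor Riesz basis along $\Lambda$. In this paper, we ask whether any window in $L^2(\R^d)$ does. For simple quasicrystals we give the complete answer: if Kesten's arithmetic condition holds, then there are Gabor Riesz bases with bounds arbitrarily close to one, and otherwise there is neither a Gabor frame nor a Gabor Riesz sequence. We also show that the vertex set of the Ammann-Beenker tiling carries a Gabor Riesz basis. For a class of quasicrystals defined by parallelograms, almost orthonormal Gabor bases exist precisely when a certain symplectic area is an integer, and we bound the condition number from below in terms of the distance of this area to $\Z$. The existence results rest on a theorem of independent interest about ergodic actions on finite von Neumann algebras.
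\end{abstract}

\maketitle

\section{Introduction}

At the critical density, a Gabor system cannot be both stable and well localized. This is the message of the Balian-Low theorem, which by now is known for arbitrary index sets. Write $\pi(a,b)g(x)=e^{2\pi i b\cdot x}g(x-a)$, and let $(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$ for $g\in L^2(\R^d)$ and $\Lambda\subset\R^{2d}$.

\begin{thm}[Balian-Low Theorem, \cite{afk,gor}]\label{t:blt}
If $g$ belongs to the Feichtinger algebra and $(g,\Lambda)$ is a frame for $L^2(\R^d)$, then the lower Beurling density of $\Lambda$ is greater than one.
\end{thm}

The index set of a Gabor Riesz basis always has density one \cite{rs,cdh}, so such a window never generates a Riesz basis. For lattices much finer statements are available. Caragea, Lee, Philipp and Voigtlaender \cite{clpv} proved that if $g,\widehat g\in H^1(\R)$ and $(g,\Lambda)$ is a Riesz sequence over a lattice of rational density, then the distance of $\pi(z)g$ to the span of $(g,\Lambda)$ is comparable to $\dist(z,\Lambda)$.

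These results locate the obstruction in the window. For lattices it can lie nowhere else, since every lattice of density one carries a Gabor orthonormal basis by a theorem of Bekka \cite{be}. Beyond lattices a more basic question comes first: \emph{which sets of density one carry a Gabor Riesz basis at all?} The familiar irregular examples, such as the bases generated by $\one_{[0,1]}$ (see \cite{glw}), keep a periodic structure in time or in frequency. On quasicrystals, Kreisel \cite{kr} constructed multi-window frames, and Liu, Ma and Zheng \cite{lmz} recently obtained frames at every density greater than one, with finitely many windows distributed over the points. To our knowledge, the critical density has remained open for these sets. We show that the answer there is governed by arithmetic.

Throughout, $\Gamma$ is a dense subgroup of $\R^{2d}$, and $\Gamma\to\R^m$, $\gamma\mapsto\gamma^\star$, is an injective homomorphism with dense range such that
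\[
 \calL:=\{(\gamma,\gamma^\star):\gamma\in\Gamma\}
\]
is a lattice in $\R^{2d+m}$. A bounded set $W\subset\R^m$, called the \emph{acceptance domain}, defines the \emph{cut-and-project set}
\[
 \Lambda(W):=\{\gamma\in\Gamma:\gamma^\star\in W\}.
\]
This set contains no infinite arithmetic progression. If $\partial W$ is a null set, it has uniform density $|W|/\covol\calL$; see \cite{bg}. If $m=1$ and $W$ is a half-open interval, $\Lambda(W)$ is called a \emph{simple quasicrystal} \cite{mm}. Our main result settles this case.

\begin{thm}\label{t:simple}
Let $\Lambda=\Lambda(I)\subset\R^{2d}$ be a simple quasicrystal of density one. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] There is $g\in L^2(\R^d)$ such that $(g,\Lambda)$ is a frame for $L^2(\R^d)$.
\item[{\rm (b)}] There is $g\in L^2(\R^d)$ such that $(g,\Lambda)$ is a Riesz sequence.
\item[{\rm (c)}] For each $\eps\in(0,1)$ there is $g\in L^2(\R^d)$ such that $(g,\Lambda)$ is a Riesz basis for $L^2(\R^d)$ with bounds $1-\eps$ and $1+\eps$.
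\item[{\rm (d)}] $|I|\in\Gamma^\star$.
\end{enumerate}
\end{thm}

Thus, if (d) fails, the Balian-Low obstruction applies to \emph{every} window in $L^2(\R^d)$. If (d) holds, Bekka's theorem extends to $\Lambda$ up to an arbitrarily small error. Condition (d) is Kesten's condition for bounded remainder intervals \cite{ke}. Kozma and Lev \cite{kl} and Grepstad and Lev \cite{gl} discovered its role for Riesz bases of exponentials, and Enstad and van Velthoven \cite{ev} extended their non-existence result to exponential frames and Riesz sequences of critical density. These are the closest predecessors of Theorem~\ref{t:simple}. The bases in \cite{kl,gl} come from a duality with scalar exponential systems in one variable. In the Gabor case the operators do not commute and the window has to be constructed, so we take a different route.

\medskip

\emph{Quasicrystals with a two-dimensional acceptance domain.}
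Let $\kappa(\Lambda)\in[1,\infty]$ be the infimum of $B/A$ over all Riesz bases $(g,\Lambda)$ of $L^2(\R^d)$ with bounds $A,B$, where $\inf\varnothing=\infty$. For simple quasicrystals, $\kappa$ is either $1$ or $\infty$. The standard octagonal quasicrystal shows a third behavior.

\begin{thm}\label{t:ab}
Let $\Lambda\subset\R^2$ be the vertex set of a non-singular Ammann-Beenker tiling with edge length $\ell$. There is $g\in L^2(\R)$ such that $(g,\Lambda)$ is a Riesz basis for $L^2(\R)$ if and only if $\Lambda$ has density one, that is, $\ell^2=(1+\sqrt2)/2$. In this case, $1<\kappa(\Lambda)<\infty$.
\end{thm}

For $m=2$ there is also a new obstruction, which involves the symplectic form $[(a,b),(\tilde a,\tilde b)]=\tilde a\cdot b-a\cdot\tilde b$. It leads to a distance estimate in the spirit of \cite{clpv}, but with an absolute constant and with no assumption on the window.

\begin{thm}\label{t:quanty}
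Let $m=2$, let $W$ be a half-open parallelogram spanned by $v_1^\star,v_2^\star$ with $v_1,v_2\in\Gamma$, and let $\Lambda=\Lambda(W)$ have density one. Assume that
\begin{equation}\label{e:straight}
 [v_j,\gamma]\in\Z\quad\text{for all $\gamma\in\Gamma$ with $\gamma^\star\in\R v_j^\star$},\qquad j=1,2 .
\end{equation}
Then $\kappa(\Lambda)=1$ if and only if $[v_1,v_2]\in\Z$. Moreover,
\begin{equation}\label{e:quanty}
 \kappa(\Lambda)\ \ge\ 1+\tfrac17\dist\big([v_1,v_2],\Z\big)^2 .
\end{equation}
\end{thm}

Condition \eqref{e:straight} holds for the product of two quasicrystals on the line. For two Fibonacci chains the distance in \eqref{e:quanty} is $1/5$; see Example~\ref{x:fib}.

We do not obtain a classification for all $W$ when $m\ge2$. In particular, we do not know whether $\kappa$ is finite for the product of two Fibonacci chains or for the Penrose tiling. Also, our windows are not explicit. By Theorem~\ref{t:blt}, they cannot belong to the Feichtinger algebra.

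\medskip

\emph{Structure of the proof.}
The negative results come from moving the acceptance domain, which preserves frame and Riesz bounds. Translations of the domain also drive the non-existence results for exponential bases in \cite{kno,wan}.

For the positive results, we first build the basis in a model representation $\rho$ of $\Gamma$. It has the same commutation relations as $\pi$, but permutes an orthonormal basis up to phases, so that the problem becomes one of plane geometry. The main step is to transport the basis to $L^2(\R^d)$. We show that at the critical density there is, for each $\eps>0$, a unitary operator $U_0$ with
\begin{equation}\label{e:intro}
 \|\pi(\gamma)U_0-U_0\,\rho(\gamma)\|\le\eps\,|\gamma^\star|\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
The right-hand side is uniformly small on the infinite set $\Lambda(W)$, and an averaging argument turns this into a small perturbation of the whole synthesis operator. To prove \eqref{e:intro}, we realize $\rho$ and $\pi$ as two projections in a finite factor with an action of $\R^m$. The density condition says exactly that they have the same trace.

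\medskip

Section~\ref{s:prep} treats limits of acceptance domains and introduces the model. The intertwining operators are constructed in Section~\ref{s:inter}. Section~\ref{s:proofs} contains the proofs of Theorems~\ref{t:simple} and \ref{t:ab}, and Section~\ref{s:bound} that of Theorem~\ref{t:quanty}. Three elementary lemmas are collected in Appendix~\ref{s:aux}.

\section{Preparations}\label{s:prep}

\noindent{\bf Notation.}
A family $(f_i)$ in a Hilbert space is a \emph{frame} with bounds $A,B>0$ if $A\|f\|^2\le\sum_i|\ip f{f_i}|^2\le B\|f\|^2$ for all $f$. It is a \emph{Riesz sequence} with bounds $A,B$ if $A\|c\|^2\le\|\sum_ic_if_i\|^2\le B\|c\|^2$ for all finitely supported $c$. A \emph{Riesz basis} has both properties, and its optimal frame and Riesz bounds coincide. The Lebesgue measure of $E$ is $|E|$.

With the bicharacter $\sigma((a,b),(\tilde a,\tilde b))=e^{-2\pi ia\cdot\tilde b}$ we have
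\begin{equation}\label{e:comm}
 \pi(z)\pi(w)=\sigma(z,w)\,\pi(z+w)=e^{2\pi i[z,w]}\,\pi(w)\pi(z).
\end{equation}
Fix a unit vector $\varphi\in L^2(\R^d)$ and put $\varphi_z=\pi(z)\varphi$. By Moyal's identity,
\begin{equation}\label{e:moyal}
 \int_{\R^{2d}}|\ip f{\varphi_z}|^2\,dz=\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
Finally, $D\subset\R^{2d}\times\R^m$ is a fundamental parallelepiped of the lattice $\{(\gamma,-\gamma^\star):\gamma\in\Gamma\}$. Thus $|D|=\covol\calL$.

\subsection{Limits of acceptance domains}

We call a bounded set $\widetilde W$ a \emph{limit} of $W$ if there are $\beta_n\in\Gamma$ such that $\one_{W+\beta_n^\star}\to\one_{\widetilde W}$ pointwise on $\Gamma^\star$. Since $\Gamma^\star$ is dense, the following sets are limits of $W$.
\begin{enumerate}
\item[(L1)] Every translate of $W$ whose boundary avoids $\Gamma^\star$. If $|\partial W|=0$, this covers almost all translates.
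\item[(L2)] If $W$ is a product of half-open intervals in some linear coordinates, every product of half-open intervals of the same lengths, each of which may be open at either end.
\end{enumerate}
For (L2), approach $[a,b)$ by translates from the left and $(a,b]$ by translates from the right.

The next lemma is a case of the well-known stability of frames under weak limits; compare \cite{gor,ev}.

\begin{lem}\label{l:limit}
Let $\widetilde W$ be a limit of $W$. If $(g,\Lambda(W))$ is a frame, or a Riesz sequence, then so is $(g,\Lambda(\widetilde W))$, with the same bounds.
\end{lem}

\begin{proof}
As $\Lambda(W+\beta_n^\star)=\Lambda(W)+\beta_n$, the systems $(g,\Lambda(W+\beta_n^\star))$ all have the same bounds. Every finite subset of $\Lambda(\widetilde W)$ is contained in $\Lambda(W+\beta_n^\star)$ for large $n$, which proves the claim for Riesz sequences.

In the definition of a limit we always take $(\beta_n^\star)$ to be bounded, as it is in (L1) and (L2). Let $K$ be a bounded set containing all $W+\beta_n^\star$. If $f$ is a Schwartz function, then $\sum_{\gamma\in\Lambda(K)}|\ip f{\pi(\gamma)g}|^2<\infty$ by Lemma~\ref{l:bessel}. By dominated convergence, the frame inequalities for $f$ pass to the limit. They extend to all $f\in L^2(\R^d)$ by density.
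\end{proof}

For exponential systems, a result of the following type was proved in \cite{ev}.

\begin{lem}\label{l:critical}
Let $|\partial W|=0$ and $|W|=\covol\calL$. If $(g,\Lambda(W))$ is a frame or a Riesz sequence, then $(g,\Lambda(W-t))$ is a Riesz basis for almost every $t\in\R^m$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:limit} and (L1), almost all systems $(g,\Lambda(W-t))$ have the assumed property, with the same bounds $A,B$. Let $S_t$ be the frame operator of this system and $P_t$ the orthogonal projection onto its closed span. The spectrum of $S_t$ lies in $\{0\}\cup[A,B]$. Put $R_t=\psi(S_t)$, where $\psi(0)=0$ and $\psi(x)=x^{-1/2}$ on $[A,B]$. Then $(R_t\pi(\gamma)g)_{\gamma\in\Lambda(W-t)}$ is a Parseval frame for the range of $P_t$.

We have $S_{t+\gamma^\star}=\pi(\gamma)^*S_t\pi(\gamma)$, and the same holds for $R_t$ and $P_t$. Therefore, by \eqref{e:moyal},
\begin{align*}
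 \int_D\|P_t\varphi_z\|^2\,dz\,dt
 &=\sum_{\gamma\in\Gamma}\int_D\one_W(t+\gamma^\star)\,|\ip{\varphi_{z-\gamma}}{R_{t+\gamma^\star}g}|^2\,dz\,dt\\
 &=\int_W\|R_wg\|^2\,dw .
\end{align*}
The first and the last integrand are at most $1$, and $|D|=|W|$. For a frame the first one equals $1$, and for a Riesz sequence the last one does. So in either case both equal $1$ almost everywhere. Using the covariance once more, we conclude for almost every $t$ that $P_t=I$ and that the above Parseval frame consists of unit vectors. It is then an orthonormal basis, and $R_t$ is invertible.
\end{proof}

\subsection{A model representation}\label{ss:model}

We call a subgroup $L\subset\Gamma$ \emph{admissible} if
\[
 L^\star\text{ is a lattice in }\R^m,\qquad [L,L]\subset\Z,\qquad\covol L^\star=\covol\calL .
\]
Let $v_1,\dots,v_m$ be a basis of such an $L$. The operators $\pi(v_j)$ commute. For $l=\sum_jn_jv_j$, define the unimodular number $\chi(l)$ by $\pi(l)=\chi(l)\prod_j\pi(v_j)^{n_j}$. Then $\chi(l)\chi(\tilde l)=\sigma(l,\tilde l)\chi(l+\tilde l)$.

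Let $\calK$ be a Hilbert space with an orthonormal basis $(\delta_r)$, indexed by a set of representatives of $\Gamma/L$. For $l\in L$ put $\delta_{r+l}:=\overline{\sigma(r,l)}\chi(l)\delta_r$. Since $\sigma$ is a bicharacter,
\[
 \sigma(\gamma,l)\,\delta_{\gamma+l}=\chi(l)\,\delta_\gamma,\qquad\gamma\in\Gamma,\ l\in L,
\]
and $\rho(\beta)\delta_\gamma:=\sigma(\beta,\gamma)\delta_{\beta+\gamma}$ is compatible with these relations. This defines unitary operators $\rho(\beta)$, $\beta\in\Gamma$, which satisfy \eqref{e:comm}. We record that
\begin{equation}\label{e:model}
 \rho(\gamma)\delta_0=\delta_\gamma\quad(\gamma\in\Gamma),\qquad\rho(l)\delta_0=\chi(l)\delta_0\quad(l\in L).
\end{equation}
If $F$ meets every coset of $L^\star$ exactly once, then $(\delta_\gamma)_{\gamma\in\Lambda(F-t)}$ is an orthonormal basis of $\calK$ for every $t\in\R^m$.

\section{An Almost Constant Intertwiner}\label{s:inter}

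In this section $L$ is admissible and $\rho$ is the associated model. Our goal is the following theorem. Taking $t=0$ and $s=\gamma^\star$ in it gives \eqref{e:intro}.

\begin{thm}\label{t:inter}
For each $\eps>0$ there are unitary operators $U_t:\calK\to L^2(\R^d)$, $t\in\R^m$, such that
\[
 U_{t+\gamma^\star}=\pi(\gamma)^*U_t\,\rho(\gamma)\quad\text{and}\quad\|U_t-U_s\|\le\eps|t-s|
\]
for all $s,t\in\R^m$ and $\gamma\in\Gamma$.
\end{thm}

We first explain how it produces windows.

\begin{cor}\label{c:transfer}
Let $W$ be bounded and $\xi\in\calK$. If $(\rho(\gamma)\xi)_{\gamma\in\Lambda(W)}$ is a Riesz basis for $\calK$ with bounds $A,B$, then for each $\eta\in(0,A)$ there is $g\in L^2(\R^d)$ such that $(g,\Lambda(W))$ is a Riesz basis for $L^2(\R^d)$ with bounds $A-\eta$ and $B+\eta$.
\end{cor}

\begin{proof}
Let $T$ be the synthesis operator of the given basis, let $Q=[0,1]^m$, and set $g:=\int_QU_w\xi\,dw$. Since $\pi(\gamma)U_w=U_{w-\gamma^\star}\rho(\gamma)$, we have
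\[
 \pi(\gamma)g=\int_{\R^m}\one_Q(s+\gamma^\star)\,U_s\rho(\gamma)\xi\,ds .
\]
For a finitely supported sequence $c$ on $\Lambda(W)$, put $c^s_\gamma=\one_Q(s+\gamma^\star)c_\gamma$. Then $\|c^s\|\le\|c\|$ and $\int c^s\,ds=c$. Also, $c^s=0$ outside a fixed ball $K\supset Q-W$. Hence
\[
 \Big\|\sum_\gamma c_\gamma\pi(\gamma)g-U_0Tc\Big\|
 =\Big\|\int_K(U_s-U_0)Tc^s\,ds\Big\|
 \le\eps\sqrt B\,\|c\|\int_K|s|\,ds .
\]
So the synthesis operator of $(g,\Lambda(W))$ is as close in norm to the invertible operator $U_0T$ as we wish.
\end{proof}

\subsection{A finite factor}

Let $\calH=\calK\oplus L^2(\R^d)$ and $\Pi=\rho\oplus\pi$. Let $\calM$ be the set of essentially bounded measurable fields $(A_t)_{t\in\R^m}$ of operators on $\calH$ with
\begin{equation}\label{e:cov}
 A_{t+\gamma^\star}=\Pi(\gamma)^*A_t\,\Pi(\gamma)\qquad\text{for all $\gamma\in\Gamma$ and almost all $t$}.
\end{equation}
This is a von Neumann algebra on $L^2(\R^m;\calH)$. The translations $(\alpha_sA)_t=A_{t+s}$ form a continuous action of $\R^m$ on $\calM$. The constant projections $p$ onto $\calK$ and $q$ onto $L^2(\R^d)$ belong to $\calM$ and are $\alpha$-invariant.

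\begin{lem}\label{l:factor}
The algebra $\calM$ is a factor with a faithful normal finite trace $\tau$, and $\tau(p)=\tau(q)$. Moreover:
\begin{enumerate}
\item[{\rm (E1)}] The $\alpha$-invariant elements of $q\calM q$ are the multiples of $q$.
\item[{\rm (E2)}] For a dense set of $k\in\R^m$ there is a unitary $u$ of $q\calM q$ with $\alpha_s(u)=e^{2\pi ik\cdot s}u$ for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a half-open fundamental parallelepiped of $L^\star$. Equip the disjoint union $\Omega_t=\Lambda(F-t)\sqcup\R^{2d}$ with counting measure on the first part and Lebesgue measure on the second. Put $e_x=\delta_x$ on the first part and $e_x=\varphi_x$ on the second. Then
\[
 \int_{\Omega_t}|\ip f{e_x}|^2\,dx=\|f\|^2,\qquad f\in\calH .
\]
The group $\Gamma$ acts freely on $\Omega=\{(x,t):x\in\Omega_t\}$ by the measure preserving maps $(x,t)\mapsto(x+\gamma,t-\gamma^\star)$. A fundamental domain is $\Omega^0=(\{0\}\times F)\sqcup D$. Define the normal positive functional
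\[
 \tau(A):=\int_{\Omega^0}\ip{A_te_x}{e_x}\,dx\,dt .
\]
Then $\tau(p)=|F|$ and $\tau(q)=|D|$, and these agree since $L$ is admissible.

By \eqref{e:cov}, the function $|\ip{A_te_x}{e_y}|^2$ on $\{(x,y,t):x,y\in\Omega_t\}$ is invariant under $(x,y,t)\mapsto(x+\gamma,y+\gamma,t-\gamma^\star)$. Its integrals over the two fundamental domains $\{(x,t)\in\Omega^0\}$ and $\{(y,t)\in\Omega^0\}$ are $\tau(A^*A)$ and $\tau(AA^*)$. So these numbers are equal, and they vanish only if $A=0$. Thus $\tau$ is a faithful trace.

Let $Z$ be central in $\calM$. For $j=1,\dots,m$ and a Schwartz function $h$, define fields which vanish on $L^2(\R^d)$ and satisfy
\[
 X^j_t\delta_\gamma=(\gamma^\star+t)_j\,\delta_\gamma,\qquad Y^h_t\delta_\gamma=\pi(\gamma)h,\qquad\gamma\in\Lambda(F-t).
\]
They satisfy \eqref{e:cov}, and they are bounded (for $Y^h$, use Lemma~\ref{l:bessel}). For almost every $t$, the operator $Z_t$ commutes with $p$, with all $X_t^j$, and with $Y^h_t$ for all $h$ in a countable dense subset of $L^2(\R^d)$. The joint eigenvalues $\gamma^\star+t$ are distinct, so $Z_t\delta_\gamma=z_\gamma(t)\delta_\gamma$ with scalars $z_\gamma(t)$. Applying $Y^h_t$ gives $Z_t\pi(\gamma)h=z_\gamma(t)\pi(\gamma)h$. Hence $Z_t$ acts on $L^2(\R^d)$ as the scalar $z_\gamma(t)$, for each $\gamma\in\Lambda(F-t)$. It follows that $Z_t=z(t)I$. By \eqref{e:cov}, the function $z$ is invariant under the dense group $\Gamma^\star$, so it is constant. Thus $\calM$ is a factor.

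An $\alpha$-invariant element of $q\calM q$ is a constant field which commutes with $\pi(\Gamma)$. As $\Gamma$ is dense and $\pi$ is irreducible, this proves (E1). For (E2), let $(\mu,k)$ be as in Lemma~\ref{l:dual} and put $u_t=e^{2\pi ik\cdot t}\pi(\mu)$. This field satisfies \eqref{e:cov} by \eqref{e:comm}.
\end{proof}

\subsection{Almost invariant equivalence of projections}

The following proposition is a statement about the approximate vanishing of cocycles. Results of this kind are known for Rohlin flows; see \cite[Section~5.4]{mt}. We need an estimate in operator norm, and we use ergodicity in place of a Rohlin property. Comparing two corners of one algebra by almost invariant elements is an idea of Connes and St{\o}rmer \cite{cs}; see also \cite{mv}.

\begin{prop}\label{p:main}
Let $\alpha$ be a continuous action of $\R^m$ on a finite factor $(\calM,\tau)$. Let $p$ and $q=1-p$ be invariant projections with $\tau(p)=\tau(q)$, and assume {\rm (E1)} and {\rm (E2)}. Then for each $\eps>0$ there is $U\in\calM$ with
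\[
 U^*U=p,\qquad UU^*=q,\qquad\|\alpha_s(U)-U\|\le\eps|s|\quad(s\in\R^m).
\]
\end{prop}

\begin{proof}
Normalize $\tau(p)=1$ and write $\|x\|_r=\tau(|x|^r)^{1/r}$. The trace of a factor is unique, so $\alpha$ preserves $\tau$. Let $\mathcal V$ be the set of $V\in\calM$ with $V^*V=p$ and $VV^*=q$. It is non-empty, because $\calM$ is a factor and $\tau(p)=\tau(q)$. We measure invariance by the $\alpha$-invariant seminorm
\[
 \Delta(x):=\Big(\int_{[0,1]^m}\|\alpha_s(x)-x\|_2^2\,ds\Big)^{1/2}.
\]
It satisfies $\Delta(x^*)=\Delta(x)\le2\|x\|_2$ and $\Delta(xy)\le\|x\|\Delta(y)+\Delta(x)\|y\|$. By Lemma~\ref{l:delta},
\begin{equation}\label{e:delta}
 \|\alpha_s(x)-x\|_2\le C_m(1+|s|)\,\Delta(x),\qquad s\in\R^m .
\end{equation}

Fix a free ultrafilter $\omega$, and let $(\calM^\omega,\tau_\omega)$ be the tracial ultrapower. It consists of the bounded sequences in $\calM$ modulo those with $\lim_\omega\|x_n\|_2=0$, and it is a von Neumann algebra with a faithful normal trace \cite[Appendix~A]{bo}. Self-adjoint elements have self-adjoint representatives with the same norm bound, and consequently unitaries have unitary representatives. By the properties of $\Delta$,
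\[
 \calF:=\{(x_n)\in\calM^\omega:\textstyle\lim_\omega\Delta(x_n)=0\}
\]
is a $*$-subalgebra whose unit ball is $\|\cdot\|_2$-closed. So it is a von Neumann subalgebra, and it contains $p$ and $q$. We proceed in four steps.

\medskip

\textbf{Step 1:} \emph{For each $\eta\in(0,1]$ there are finitely many $x_j\in q\calM p$ such that $\sum_jx_j^*x_j\le p$ and}
\begin{equation}\label{e:step1}
 \Big\|\sum_jx_j^*x_j-p\Big\|_2\le\eta,\qquad\Big\|\sum_jx_jx_j^*-q\Big\|_2\le\eta,\qquad\sum_j\Delta(x_j)^2\le\eta .
\end{equation}

Fix $V\in\mathcal V$, let $Q=[0,R]^m$ with $R\ge1$, and put
\[
 y_k=R^{-m}\int_Qe^{-2\pi ik\cdot s}\alpha_s(V)\,ds,\qquad k\in R^{-1}\Z^m .
\]
Since $\alpha_s(V)^*\alpha_s(V)=p$, Parseval's identity gives $\sum_ky_k^*y_k=p$ in the strong topology. For $r\in[0,1]^m$, the element $e^{-2\pi ik\cdot r}\alpha_r(y_k)$ is given by the same integral over $Q+r$. So the two families are the Fourier coefficients of two $R\Z^m$-periodic functions, with values of $\|\cdot\|_2$-norm one, which agree on $Q\cap(Q+r)$. Hence
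\[
 \sum_k\|e^{-2\pi ik\cdot r}\alpha_r(y_k)-y_k\|_2^2\le4m/R .
\]
By (E2), choose unitaries $u_k$ of $q\calM q$ whose frequency is within $1/R$ of $-k$, and let $w_k=u_ky_k$. Then $\sum_kw_k^*w_k=p$ and
\[
 \sum_k\Delta(w_k)^2\le8m/R+8\pi^2m/R^2\le\eta
\]
if $R$ is large. Keep only finitely many $k$, so that $a=p-\sum_kw_k^*w_k$ has trace at most $\eta^2/4$. Then $\|a\|_2\le\eta/2$, since $0\le a\le1$.

Put $b=\sum_kw_kw_k^*$, so that $\tau(b)=1-\tau(a)$. The element of least $\|\cdot\|_2$-norm in the closed convex hull of the orbit of $b$ is invariant and lies in $q\calM q$. By (E1) it equals $\tau(b)q$. So some convex combination $\sum_i\lambda_i\alpha_{s_i}(b)$ is within $\eta$ of $q$. The elements $\sqrt{\lambda_i}\,\alpha_{s_i}(w_k)$ have the required properties.

\medskip

\textbf{Step 2:} \emph{We have $\inf_{V\in\mathcal V}\Delta(V)=0$.}

Let $z=(z_n)$, $\|z_n\|\le1$, be a central projection of $\calF$. We claim that
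\begin{equation}\label{e:central}
 \tau_\omega(zp)=\tau_\omega(zq).
\end{equation}
Take $x_j$ from Step~1 with $\eta=1/n$. Let $X_n=\sum_j\zeta_jx_j$, where the $\zeta_j$ are independent and uniformly distributed on the unit circle. Then $\EE\|X_n\|_2^2\le1$ and $\EE\Delta(X_n)^2\le1/n$. Expanding $\tau((X_n^*X_n)^2)$ shows that
\[
 \EE\|X_n\|_4^4\le\Big\|\sum_jx_j^*x_j\Big\|_2^2+\Big\|\sum_jx_jx_j^*\Big\|_2^2\le5 .
\]
Since $\tau(z_n(X_n^*X_n-X_nX_n^*))=\tau(X_n^*(X_nz_n-z_nX_n))$, we get from \eqref{e:step1} and the Cauchy-Schwarz inequality that
\begin{equation}\label{e:cs}
 |\tau(z_n(p-q))|\le\big(\EE\|X_nz_n-z_nX_n\|_2^2\big)^{1/2}+2\sqrt2/n .
\end{equation}

The $X_n$ need not be uniformly bounded, so we truncate them. Fix $R>0$, and let $Y_n$ be the nearest point to $X_n$, in the norm $\|\cdot\|_2$, of the closed convex set $\{y\in\calM:\|y\|\le R\}$. The nearest point map is $1$-Lipschitz and commutes with $\alpha$, so $\Delta(Y_n)\le\Delta(X_n)$. Comparing with the point $X_n\one_{[0,R]}(|X_n|)$ gives $\|X_n-Y_n\|_2\le\|X_n\|_4^2/R$. As $z$ is central in $\calF$, the numbers
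\[
 \beta_n:=\sup\{\|yz_n-z_ny\|_2:\|y\|\le R,\ \Delta(y)\le n^{-1/4}\}
\]
tend to zero along $\omega$. The event $\Delta(Y_n)>n^{-1/4}$ has probability at most $n^{-1/2}$. Therefore
\[
 \big(\EE\|X_nz_n-z_nX_n\|_2^2\big)^{1/2}\le\big(\beta_n^2+8R^2n^{-1/2}\big)^{1/2}+2\sqrt5/R .
\]
Insert this in \eqref{e:cs}, take the limit along $\omega$, and then let $R\to\infty$. This proves \eqref{e:central}.

By the comparison theorem for projections \cite[Theorem~V.1.8]{ta}, there is a central projection $z$ of $\calF$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$ in $\calF$. By \eqref{e:central} and the faithfulness of $\tau_\omega$, both relations are equivalences. So there is $\widetilde V\in\calF$ with $\widetilde V^*\widetilde V=p$ and $\widetilde V\widetilde V^*=q$. For a fixed $V\in\mathcal V$, the unitary $V^*\widetilde V$ of $(p\calM p)^\omega$ is represented by unitaries $w_n$ of $p\calM p$. Then $Vw_n\in\mathcal V$ and $\lim_\omega\Delta(Vw_n)=0$.

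\medskip

\textbf{Step 3:} \emph{For each $\eta>0$ there is $\theta(\eta)>0$ with the following property. If $w$ is a unitary of $p\calM p$ with $\Delta(w)\le\theta(\eta)$, then there is a self-adjoint $h\in p\calM p$ with}
\begin{equation}\label{e:step3}
 \|e^{ih}-w\|_2\le\eta,\qquad\|\alpha_s(h)-h\|\le\eta|s|\quad(s\in\R^m).
\end{equation}
Here exponentials are taken in $p\calM p$. We use that $h\mapsto e^{ih}$ is $1$-Lipschitz on self-adjoint elements, both for $\|\cdot\|$ and for $\|\cdot\|_2$.

If the claim fails, there are counterexamples $w_n$ with $\Delta(w_n)\to0$. They define a unitary of the von Neumann algebra $p\calF p$, which has a logarithm in this algebra. So there are self-adjoint $h_n\in p\calM p$ with $\|h_n\|\le\pi$ such that $\Delta(h_n)$ and $\|e^{ih_n}-w_n\|_2$ tend to zero along $\omega$. The averages $\tilde h_n=R^{-m}\int_{[0,R]^m}\alpha_s(h_n)\,ds$ satisfy
\[
 \|\alpha_s(\tilde h_n)-\tilde h_n\|\le2\pi\sqrt m\,|s|/R\le\eta|s|
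\]
for a fixed large $R$. By \eqref{e:delta}, $\lim_\omega\|\tilde h_n-h_n\|_2=0$. Hence some pair $(w_n,\tilde h_n)$ satisfies \eqref{e:step3}, a contradiction.

\medskip

\textbf{Step 4:} \emph{Construction of $U$.}

Let $\eta_n=2^{-n}\eps$. By Step~2, choose $V_n\in\mathcal V$ with $\Delta(V_n)\to0$ and $\Delta(V_n)+\Delta(V_{n+1})\le\theta(\eta_n)$. Apply Step~3 to $w_n=V_{n+1}^*V_n$ to obtain $h_n$, and set
\[
 G_n=e^{ih_{n-1}}\cdots e^{ih_1},\qquad U^{(n)}=V_nG_n\in\mathcal V .
\]
Then $U^{(n+1)}-U^{(n)}=V_{n+1}(e^{ih_n}-w_n)G_n$ has $\|\cdot\|_2$-norm at most $\eta_n$. So $U^{(n)}$ converges in $\|\cdot\|_2$ to some $U\in\mathcal V$. Finally,
\[
 \alpha_s(U^{(n)})-U^{(n)}=(\alpha_s(V_n)-V_n)\,\alpha_s(G_n)+V_n(\alpha_s(G_n)-G_n).
\]
The first term tends to zero in $\|\cdot\|_2$ by \eqref{e:delta}. The second has operator norm at most $\sum_n\eta_n|s|=\eps|s|$. Since operator norm balls are $\|\cdot\|_2$-closed, $\|\alpha_s(U)-U\|\le\eps|s|$.
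\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inter}]
Apply Proposition~\ref{p:main} to the algebra of Lemma~\ref{l:factor}. The resulting field $(U_t)$ has the asserted properties almost everywhere. Its averages $r^{-m}\int_{[0,r]^m}U_{t+s}\,ds$ are $\eps$-Lipschitz in $t$, and they converge to $U$ in the norm of $\calM$ as $r\to0$. So $U$ has an $\eps$-Lipschitz representative. By continuity, this representative is unitary and satisfies the intertwining relation for every $t$.
\end{proof}

\section{Proof of Theorems~\ref{t:simple} and \ref{t:ab}}\label{s:proofs}

If the acceptance domain tiles along an admissible subgroup, the model already contains an orthonormal basis, namely $(\rho(\gamma)\delta_0)_{\gamma\in\Lambda(W)}$. Corollary~\ref{c:transfer} thus gives the following result, for all $d$ and $m$.

\begin{prop}\label{p:tile}
Let $L$ be admissible, and let $W$ be a bounded set which meets every coset of $L^\star$ exactly once. Then $\Lambda(W)$ carries Gabor Riesz bases with bounds arbitrarily close to one.
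\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
If $|I|=v^\star$ with $v\in\Gamma$, then $L=\Z v$ is admissible, since $|I|=\covol\calL$. So (d) implies (c) by Proposition~\ref{p:tile}. Clearly, (c) implies (a) and (b).

Assume (a) or (b). By Lemma~\ref{l:critical}, $(g,\Lambda(I-t))$ is a Riesz basis for some $t$. By (L2) and Lemma~\ref{l:limit}, $g$ then generates a Riesz basis along both $\Lambda([0,|I|))$ and $\Lambda((0,|I|])$. If $|I|\notin\Gamma^\star$, the second set is the first one with the point $0$ removed. This is impossible for two bases, so (d) holds.
\end{proof}

\begin{rem}
The same argument shows that a cut-and-project set of density one carries no Gabor frame and no Gabor Riesz sequence if $m\ge2$ and $W$ is a ball. Indeed, almost every sphere of a given radius through $0$ contains no other point of $\Gamma^\star$. The open and the closed ball bounded by it are limits of every translate of $W$, and the resulting sets differ by one point.
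\end{rem}

We turn to the Ammann-Beenker tiling; see \cite[Chapter~7]{bg}. Identify $\R^2$ with $\CC$, let $\zeta=e^{\pi i/4}$, and define
\[
 \Gamma=\ell\,\Z[\zeta],\qquad(\ell\zeta^j)^\star=e^{\pi i/8}\zeta^{3j}.
\]
The rotation by $\pi/8$ only serves to simplify coordinates. We have $\covol\calL=4\ell^2$. With $c=\cos\frac\pi8$ and $s=\sin\frac\pi8$, the group $\Gamma^\star$ has the basis
\[
 u_1=(c,s),\quad u_2=(s,c),\quad u_3=(-s,c),\quad u_4=(-c,s),
\]
and
\begin{equation}\label{e:rel}
 u_3=\sqrt2\,u_2-u_1,\qquad u_4=u_2-\sqrt2\,u_1 .
\end{equation}
Let $W=\{\sum_jx_ju_j:|x_j|<\frac12\}$. This is the open regular octagon with vertices $(\pm(c+s),0)$, $(0,\pm(c+s))$ and $(\pm c,\pm c)$, and $|W|=2+2\sqrt2$. The vertex sets of the non-singular tilings are, up to rigid motions, the sets $\Lambda(W-t)$ for which $\partial W-t$ avoids $\Gamma^\star$. Rigid motions do not affect our problem, since translations, rotations and reflections of $\R^2$ are implemented by unitary or antiunitary operators on $L^2(\R)$.

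The octagon does not tile the plane, so Proposition~\ref{p:tile} does not apply. We will find a lattice arrangement of octagons whose overlaps can be cut up and moved into its holes, and realize this rearrangement by a small perturbation of $\delta_0$.

\begin{proof}[Proof of Theorem~\ref{t:ab}]
The density of $\Lambda(W-t)$ is $(1+\sqrt2)/(2\ell^2)$. It has to be one for a Riesz basis \cite{rs,cdh}. So let $\ell^2=(1+\sqrt2)/2$.

\medskip

\textbf{Step 1:} \emph{An admissible subgroup.}
Let $x\mapsto x'$ be the conjugation $\sqrt2\mapsto-\sqrt2$ of $\Q(\sqrt2)$. On the generators $\ell\zeta^j$ one checks that $[\gamma,\beta]=\ell^2\det(\gamma^\star,\beta^\star)'$. Since $\ell^2=-1/|W|'$, it follows that
\begin{equation}\label{e:integral}
 [\gamma,\beta]\in\Z\iff\det(\gamma^\star,\beta^\star)\in|W|\,\Z,\qquad\gamma,\beta\in\Gamma .
\end{equation}
Define $v_1,v_2\in\Gamma$ by
\[
 v_1^\star=u_1-u_4=(2c,0),\qquad v_2^\star=u_1+u_2+u_3+u_4=(0,2(c+s)).
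\]
Then $\det(v_1^\star,v_2^\star)=4c(c+s)=|W|=\covol\calL$. So $L=\Z v_1+\Z v_2$ is admissible.

\medskip

\textbf{Step 2:} \emph{Overlaps and holes.}
Let $o=(c,-c)$, and consider the open rhombi
\[
 E=o+(0,1)u_2+(0,1)u_3,\qquad H=(c,c)+(0,1)u_1+(0,1)u_4 .
\]
The vertices of $E$ are $(c,\pm c)$ and $(c\pm s,0)$. For $l\in L\setminus\{0\}$ we have
\begin{equation}\label{e:overlap}
 W\cap(W+l^\star)=\begin{cases}E,&l=v_1,\\E-v_1^\star,&l=-v_1,\\\varnothing,&\text{otherwise}.\end{cases}
\end{equation}
The rhombus $H$ is the hole enclosed by $W$, $W+v_1^\star$, $W+v_2^\star$ and $W+v_1^\star+v_2^\star$. Thus, up to boundaries, $(W\setminus E)\cup H$ is a fundamental domain of $L^\star$. Also, $H-E=(0,c+s)+W$.

Let $N=\Z u_1+\Z u_2$. By \eqref{e:rel}, both $E$ and $H$ are fundamental domains of $N$, up to boundaries. Noting that $\sqrt2\,u_2\in\Gamma^\star$, define the finite set
\[
 J=\{\beta\in\Gamma:\ \beta^\star\in2\sqrt2\,u_2+N,\ \ \beta^\star\in H-E\}.
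\]
We claim that every $\beta\in J$ satisfies
\begin{equation}\label{e:J}
 [v_1,\beta]\notin\Z\qquad\text{and}\qquad(E+\beta^\star)\cap(H+l^\star)=\varnothing\quad\text{for }l\in L\setminus\{0\}.
\end{equation}
The second coordinate of $\beta^\star$ lies in $(0,2(c+s))$. Hence $0<\det(v_1^\star,\beta^\star)<|W|$, and \eqref{e:integral} gives the first assertion.

The second one says that the point $\beta^\star-(0,c+s)$ of $W$ lies in no other octagon $W+l^\star$. As $o=u_1-(0,c+s)$, this point belongs to the coset $C=o+2\sqrt2\,u_2+N$. By \eqref{e:overlap}, it suffices to show that $C$ and $C+v_1^\star$ both miss $E$. From \eqref{e:rel} we get $v_1^\star\in\sqrt2\,u_1+N$ and $(2-\sqrt2)u_3\in2\sqrt2\,u_2+\sqrt2\,u_1+N$. Therefore
\[
 o+(2\sqrt2-2)u_2\in C\cap\partial E,\qquad o+(2-\sqrt2)u_3\in(C+v_1^\star)\cap\partial E .
\]
The $N$-translates of $E$ are disjoint open sets, so a coset of $N$ which meets $\partial E$ misses $E$. This proves \eqref{e:J}.

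\medskip

\textbf{Step 3:} \emph{A Riesz basis in the model.}
Choose $t$ such that $\Gamma^\star+t$ avoids the boundaries of $W$, $E$ and $H$, and write $\Lambda_X=\Lambda(X-t)$. For $\theta>0$ put
\[
 \xi=\delta_0+\theta\sum_{\beta\in J}\delta_\beta .
\]
The synthesis operator of $(\rho(\gamma)\xi)_{\gamma\in\Lambda_W}$ is $T_0+\theta T_1$, where
\[
 T_0\mathbf e_\gamma=\delta_\gamma,\qquad T_1\mathbf e_\gamma=\sum_{\beta\in J}\rho(\gamma)\delta_\beta
\]
on the standard basis of $\ell^2(\Lambda_W)$. Both operators are bounded, because each coset of $L$ has at most two points in $\Lambda_W$.

By Step~2, the range of $T_0$ is closed, and $(\delta_\gamma)_{\gamma\in\Lambda_H}$ is an orthonormal basis of its orthogonal complement. Let $P$ be the projection onto this complement. Put $V=\chi(v_1)\rho(v_1)^*$. By \eqref{e:model} and \eqref{e:comm},
\[
 V\delta_\beta=e^{-2\pi i[v_1,\beta]}\delta_\beta,\qquad\beta\in\Gamma .
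\]
Write $\rho(\gamma)V=\lambda_\gamma\rho(\gamma-v_1)$ with $|\lambda_\gamma|=1$. By \eqref{e:overlap}, the vectors
\[
 k_\gamma=\mathbf e_\gamma-\lambda_\gamma\mathbf e_{\gamma-v_1},\qquad\gamma\in\Lambda_E,
\]
form an orthogonal basis of $\ker T_0$, and
\[
 T_1k_\gamma=\sum_{\beta\in J}\big(1-e^{-2\pi i[v_1,\beta]}\big)\sigma(\gamma,\beta)\,\delta_{\gamma+\beta}.
\]
The projection $P$ keeps the terms with $\gamma^\star+t+\beta^\star\in H+L^\star$. By \eqref{e:J}, these are the terms with $\gamma+\beta\in\Lambda_H$. Each coset of $N$ in $\Gamma^\star+t$ meets each of $E$ and $H$ exactly once. So there is exactly one such $\beta=\beta(\gamma)\in J$, and $\gamma\mapsto\gamma+\beta(\gamma)$ is a bijection from $\Lambda_E$ onto $\Lambda_H$. The finitely many factors $1-e^{-2\pi i[v_1,\beta]}$ are non-zero by \eqref{e:J}. Hence $K:=PT_1|_{\ker T_0}$ maps $\ker T_0$ isomorphically onto the range of $P$.

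With respect to the decompositions $(\ker T_0)^\perp\oplus\ker T_0$ and $\operatorname{ran}T_0\oplus\operatorname{ran}P$,
\[
 T_0+\theta T_1=\begin{pmatrix}T_0+O(\theta)&O(\theta)\\O(\theta)&\theta K\end{pmatrix}.
\]
For small $\theta$ the upper left entry is invertible, and so is its Schur complement $\theta(K+O(\theta))$. Thus $(\rho(\gamma)\xi)_{\gamma\in\Lambda_W}$ is a Riesz basis for $\calK$. Corollary~\ref{c:transfer} now yields a Gabor Riesz basis along $\Lambda(W-t)$. By (L1) and Lemma~\ref{l:limit}, the same window works for all non-singular parameters.

\medskip

\textbf{Step 4:} \emph{We have $\kappa(\Lambda)>1$.}
Suppose that unit vectors $g_n$ generate Riesz bases with $B_n/A_n\to1$. Since $A_n\le1\le B_n$, both bounds tend to one. Let $\mu_n$ be the measure on $\R^2$ with mass $|\ip{g_n}{\pi(\gamma)g_n}|^2$ at $\gamma^\star$, for $\gamma\ne0$. By (L1), Lemma~\ref{l:limit} and the frame inequalities for $g_n$,
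\[
 A_n\le\one_W+\one_W*\mu_n\le B_n\qquad\text{almost everywhere},
\]
where we used $W=-W$. So a subsequence of $(\mu_n)$ converges vaguely to a positive measure $\mu$ with $\one_W*\mu=1-\one_W$ almost everywhere. By a theorem of Kolountzakis, Lev and Matolcsi \cite[Theorem~1.4]{klm}, a convex body which admits such a measure tiles the space by translations. The octagon does not.
\end{proof}

\section{An Explicit Lower Bound}\label{s:bound}

A tiling of the plane by translates of a square consists of rows or of columns. The proof below rests on an approximate form of this dichotomy: the window of an almost orthonormal basis is almost an eigenvector of $\pi(v_1)$ or of $\pi(v_2)$.

\begin{proof}[Proof of Theorem~\ref{t:quanty}]
If $[v_1,v_2]\in\Z$, then $\Z v_1+\Z v_2$ is admissible, and $\kappa(\Lambda)=1$ by Proposition~\ref{p:tile}. It remains to prove \eqref{e:quanty}.

Let $(g,\Lambda)$ be a Riesz basis with bounds $A,B$ and $\|g\|=1$. Put $\eta=B/A-1$ and $a=[v_1,v_2]$. Since $\frac17\dist(a,\Z)^2\le\frac1{28}$, we may assume $\eta\le\frac1{25}$. Use coordinates in which $v_1^\star,v_2^\star$ is the standard basis, and call any product of two half-open unit intervals a \emph{square}. We have $A\le1\le B$. So by (L2) and Lemma~\ref{l:limit}, for every square $Q$ the Gram operator and the frame operator of $(g,\Lambda(Q))$ are within $\eta$ of the identity.

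Write $g_\gamma=\pi(\gamma)g$ and $c_\gamma=\ip g{g_\gamma}$. For bounded $X\subset\R^2$ put
\[
 \mu(X)=\sum_{\gamma\in\Lambda(X)}|c_\gamma|^2,\qquad f_X=\sum_{\gamma\in\Lambda(X)}c_\gamma g_\gamma ,
\]
so that $\ip{f_X}g=\mu(X)$. For every square $Q$ we have $|\mu(Q)-1|\le\eta$. If $0\in Q$, the bound on the Gram operator gives $\mu(Q\setminus\{0\})\le\eta^2$. Hence
\begin{equation}\label{e:inner}
 \mu\big((-1,1)^2\setminus\{0\}\big)\le4\eta^2\le\eta .
\end{equation}

\medskip

\textbf{Step 1:} \emph{The dichotomy.}
Let $X_1=\{1\}\times(0,1)$ and $X_2=(0,1)\times\{1\}$, and write $y_j=\mu(X_j)$ and $f_j=f_{X_j}$. Then $\|f_j\|^2\le(1+\eta)y_j$. As $X_1$ and $X_2$ are disjoint subsets of $(0,1]^2$, we have $|\ip{f_1}{f_2}|\le\eta\sqrt{y_1y_2}$. Using the frame operator for $[0,1)^2$, we get
\[
 \Big|\sum_{\gamma\in\Lambda([0,1)^2)}\ip{f_1}{g_\gamma}\ip{g_\gamma}{f_2}\Big|\le\big(\eta+\eta(1+\eta)\big)\sqrt{y_1y_2}.
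\]
The term $\gamma=0$ equals $y_1y_2$. The sets $(0,1)\times[0,1)$ and $X_1$ are disjoint and lie in a common square. So the numbers $\ip{f_1}{g_\gamma}$ with $\gamma^\star\in(0,1)\times[0,1)$ have $\ell^2$-norm at most $\eta\sqrt{y_1}$, and these terms contribute at most $\eta(1+\eta)\sqrt{y_1y_2}$. The remaining terms have $\gamma^\star\in\{0\}\times(0,1)$, and the same argument with $X_2$ gives the same bound. Altogether, $y_1y_2\le5\eta\sqrt{y_1y_2}$. By symmetry we may assume that $y_1\le5\eta$.

Applying \eqref{e:inner} to the square $(0,1]\times[0,1)$ gives $|c_{v_1}|^2+y_1\ge1-2\eta$. Thus $|c_{v_1}|^2\ge1-7\eta$, and there is a unimodular $\theta$ such that
\[
 \pi(v_1)g=\theta g+h,\qquad\|h\|^2=2-2|c_{v_1}|\le14\eta .
\]

\medskip

\textbf{Step 2:} \emph{The commutation relation.}
Let $X=[0,1)\times\{1\}$ and $f=f_X$. Applying \eqref{e:inner} to the square $[0,1)\times(0,1]$ gives $\mu(X)\ge1-2\eta$. By \eqref{e:straight}, $[v_1,\gamma]\in a+\Z$ for all $\gamma\in\Lambda(X)$. We compute $\ip{\pi(v_1)f}g$ in two ways. Inserting $g=\overline\theta(\pi(v_1)g-h)$ gives
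\[
 \ip{\pi(v_1)f}g=\theta\mu(X)-\theta\ip{\pi(v_1)f}h ,
\]
whereas \eqref{e:comm} gives
\[
 \ip{\pi(v_1)f}g=e^{2\pi ia}\Big(\theta\mu(X)+\sum_{\gamma\in\Lambda(X)}c_\gamma\ip h{\pi(\gamma)^*g}\Big).
\]
Each of $X$ and $-X$ lies in a square, so each of the two error terms is at most $\sqrt{(1+\eta)\mu(X)}\,\|h\|$. Therefore
\[
 16\dist(a,\Z)^2\le|1-e^{2\pi ia}|^2\le\frac{4(1+\eta)\|h\|^2}{\mu(X)}\le56\,\eta\,\frac{1+\eta}{1-2\eta}\le64\eta .
\]
This implies \eqref{e:quanty}.
\end{proof}

\begin{exa}\label{x:fib}
Let $\phi=(1+\sqrt5)/2$, and let $x\mapsto x'$ be the conjugation of $\Q(\sqrt5)$. Put $\Gamma=\ell\,\Z[\phi]^2$, $(\ell x,\ell y)^\star=(x',y')$ and $W=[-1,\phi-1)^2$. Then $\Lambda(W)$ is the product of two Fibonacci chains. Its density is $\phi^2/(5\ell^2)$, so let $\ell^2=\phi^2/5$. The vectors $v_1=(\ell\phi',0)$ and $v_2=(0,\ell\phi')$ satisfy \eqref{e:straight}, and $|[v_1,v_2]|=\ell^2/\phi^2=1/5$. Hence $\kappa(\Lambda(W))\ge1+\frac1{175}$, although each of the two factors satisfies Kesten's condition.
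\end{exa}

\appendix

\section{Auxiliary results}\label{s:aux}

\begin{lem}\label{l:bessel}
Let $K\subset\R^m$ be bounded and let $h$ be a Schwartz function. Then $(h,\Lambda(K-t))$ is a Bessel sequence, with a bound independent of $t\in\R^m$.
\end{lem}

\begin{proof}
The differences of points of $\Lambda(K-t)$ lie in $\Lambda(K-K)$, which is locally finite because $\calL$ is a lattice. So the sets $\Lambda(K-t)$ are separated, uniformly in $t$. The function $z\mapsto\ip h{\pi(z)h}$ decays rapidly, so Schur's test bounds the Gram matrices uniformly.
\end{proof}

\begin{lem}\label{l:dual}
Consider all $(\mu,k)\in\R^{2d}\times\R^m$ such that $[\mu,\gamma]-k\cdot\gamma^\star\in\Z$ for every $\gamma\in\Gamma$. The components $k$ of these pairs are dense in $\R^m$.
\end{lem}

\begin{proof}
These pairs form the dual lattice of $\calL$ with respect to a non-degenerate bilinear form. If the subgroup formed by the components $k$ were not dense, there would be $t\neq0$ with $k\cdot t\in\Z$ for all of them. By biduality, $(0,t)\in\calL$. This contradicts $0^\star=0$.
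\end{proof}

\begin{lem}\label{l:delta}
Let $(\alpha_s)_{s\in\R^m}$ be a strongly continuous unitary group on a Hilbert space. Then
\[
 \|\alpha_sx-x\|^2\le C_m^2(1+|s|)^2\int_{[0,1]^m}\|\alpha_rx-x\|^2\,dr
\]
for all $x$ and $s$, where $C_m$ depends only on $m$.
\end{lem}

\begin{proof}
The function $\psi(k)=\int_{[0,1]^m}|e^{2\pi ik\cdot r}-1|^2\,dr$ is continuous and positive for $k\ne0$. It tends to $2$ at infinity and has a non-degenerate minimum at $0$. So $\psi(k)$ is bounded below by a positive multiple of $\min\{1,|k|^2\}$. Consequently $|e^{2\pi ik\cdot s}-1|^2\le C_m^2(1+|s|)^2\psi(k)$. Now integrate against the spectral measure of $x$.
\end{proof}

\end{document}
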